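\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Open Problem}
\newcommand{\Col}{\textsc{Coloring}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP/poly}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Polynomial kernels for coloring $H$-free graphs\\ and the order of vertex-critical $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial kernel for graph coloring is a polynomial-time algorithm that replaces a graph, to be colored with $k$ colors, by an equivalent instance of size polynomial in $k$. We determine all graphs $H$ for which such a kernel exists on $H$-free graphs. Unless $\collapse$, it exists if and only if $H$ is an induced subgraph of $P_4$ or of $P_3+\ell P_1$ for some $\ell$. The main step is a lower bound for co-gem-free graphs, where co-gem $=P_4+P_1$. The same arguments give an unconditional trichotomy: for every $H$ with at least three vertices, the largest order of a $k$-vertex-critical $H$-free graph is $\Theta(k)$, $\Theta(k^2)$, or at least $k^{\Omega(\log k/\log\log k)}$.
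\end{abstract}

\section{Introduction}

The \Col{} problem asks, given a graph $G$ and an integer $k$, whether $G$ is $k$-colorable. Much of the work on this problem concerns the graphs with one forbidden induced subgraph $H$. If $H$ contains a cycle~\cite{EHK} or an induced claw~\cite{Holyer}, then the problem is NP-complete on $H$-free graphs already for $k=3$. When $k$ is part of the input, Kr\'al', Kratochv\'il, Tuza and Woeginger~\cite{KKTW} proved that it is polynomial-time solvable if $H$ is an induced subgraph of $P_4$ or $P_3+P_1$, and NP-complete otherwise.

A finer picture appears when $k$ is treated as a parameter. Couturier, Golovach, Kratsch and Paulusma~\cite{CGKP} showed that the problem is fixed-parameter tractable on $(P_2+\ell P_1)$-free graphs, and that it has a polynomial kernel there. Rz\k{a}\.zewski recently settled fixed-parameter tractability for every $H$.

\begin{theorem}[\cite{Rz}]\label{thm:fpt}
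\Col{} on $H$-free graphs, parameterized by $k$, is fixed-parameter tractable if $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell$, and is W[1]-hard otherwise.
\end{theorem}

His algorithm reduces the input to $2^{O(k^2)}$ vertices. This leaves the question of when polynomially many vertices suffice. The results above do not answer it for $H=P_3+\ell P_1$ with $\ell\ge2$, or for $H=P_4+\ell P_1$ with $\ell\ge1$.

A related question asks how large a minimal obstruction to $k$-colorability can be. Let $f_H(k)$ be the supremum of the orders of the $k$-vertex-critical $H$-free graphs. It was shown that $f_H(k)$ is finite for $H=P_2+\ell P_1$ by Cameron, Ho\`ang and Sawada~\cite{CHS}, and for $H=P_3+\ell P_1$ by Abuadas, Cameron, Ho\`ang and Sawada~\cite{ACHS}. The latter paper bounds the stability number of the critical graphs by $(k-1)^2(\ell+3)$, which implies $f_H(k)=O(k^3)$. The finiteness question is now closed. In the next theorem, the infinite families come from earlier work, in particular~\cite{HMRSV}.

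\begin{theorem}[\cite{Rz}]\label{thm:finite}
For $k\ge5$, there are finitely many $k$-vertex-critical $H$-free graphs if and only if $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell$.
\end{theorem}

Here too the bound obtained on the order is $2^{O(k^2)}$. In this paper we locate the boundary of polynomial size for both questions. It is the same for the two, and it differs from the boundary in Theorems~\ref{thm:fpt} and~\ref{thm:finite}. For every graph $H$ with at least three vertices we prove the following.

\begin{itemize}
\item \Col{} on $H$-free graphs has a kernel with $O(k^2)$ vertices if $H$ is an induced subgraph of $P_4$ or of some $P_3+\ell P_1$. For every other $H$ it has no polynomial kernel, unless $\collapse$.
\item The function $f_H(k)$ is linear, quadratic, or at least $k^{\Omega(\log k/\log\log k)}$, and we determine which graphs $H$ fall in each case.
\end{itemize}

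The difficult case is the co-gem $P_4+P_1$. In a co-gem-free graph the non-neighbors of every vertex induce a $P_4$-free graph, which leaves little room for gadgets. As is usual in kernel lower bounds, we select one of $t$ instances by descending a binary tree. Our gadgets can only express covering constraints, so blocking both branches must be made more expensive than continuing downwards. Done naively, this doubles the weights at each level and needs about $t$ colors. We add constraints that force a payment at every level of a block of consecutive levels. The weights then grow only from one block to the next, and the number of colors drops far enough to apply a lemma of Dell and van Melkebeek~\cite{DvM}.

\subsection{Outline}
The kernel for $(P_3+\ell P_1)$-free graphs and the quadratic bounds are in Section~\ref{sec:p3}. The lower bounds for co-gem-free graphs are in Section~\ref{sec:cogem}. In Section~\ref{sec:all} we deal with the remaining graphs $H$ and prove the two classifications. Section~\ref{sec:conclusion} contains open problems. We begin with terminology and the results that we quote.

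\subsection{Definitions and notation}
Graphs are finite and simple, and logarithms are to base 2. We write $P_n$ for the path on $n$ vertices, $G+H$ for disjoint union, and $\ell G$ for the disjoint union of $\ell$ copies of $G$. A graph is \emph{$H$-free} if no induced subgraph is isomorphic to $H$. The chromatic, clique and stability numbers are $\chi$, $\omega$ and $\alpha$. A graph $G$ is \emph{$k$-vertex-critical} if $\chi(G)=k$ and deleting any vertex lowers $\chi$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is.

The class of $P_4$-free graphs is closed under joins and under replacing a vertex by a stable set. Its members satisfy $\chi=\omega$ and can be optimally colored in polynomial time~\cite{CLS,Seinsche}.

A \emph{kernel} for \Col{} on a class of graphs is a polynomial-time algorithm that maps an instance $(G,k)$ to an equivalent instance, with its graph in the same class, whose size is bounded by a function of $k$. In a \emph{compression}, the output may be an instance of any fixed language. Either is \emph{polynomial} if the size bound is a polynomial in $k$. Our lower bounds apply to compressions, and hence to kernels. They use two known results. The first is a special case of the Complementary Witness Lemma of~\cite{DvM}, which builds on~\cite{FS}.

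\begin{lemma}[\cite{DvM}]\label{lem:dvm}
Let $\Pi$ be an NP-hard language and let $t(s)$ be a polynomially bounded positive integer function. Suppose a polynomial-time algorithm maps any $t(s)$ strings of length at most $s$ to a string of length $O(t(s)\log t(s))$, and that the output lies in a fixed language exactly when at least one input lies in $\Pi$. Then $\collapse$.
\end{lemma}

\begin{lemma}[\cite{DvM,FS}]\label{lem:sat}
Unless $\collapse$, satisfiability of CNF formulas has no compression of size polynomial in the number of variables.
\end{lemma}

\section{$(P_3+\ell P_1)$-free graphs}\label{sec:p3}
Fix $\ell\ge1$, and put
\[M(k)=\max\{2\ell+1,\ (\ell-1)k+2\}.\]
We show that a stable set of order $M(k)$ leads to vertices that can be deleted. The partition that we use, and Claim~\ref{cl:cliques}, are from~\cite{ACHS}. The final counting step is a sharpened special case of the reduction lemma in~\cite{Rz}.

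\begin{lemma}\label{lem:reduce}
Let $G$ be $(P_3+\ell P_1)$-free and let $S$ be a maximal stable set with $|S|\ge M(k)$. In polynomial time we can find a non-empty set $C\subseteq V(G)$ such that $G$ is $k$-colorable if and only if $G-C$ is.
\end{lemma}
\begin{proof}
For $s\in S$, let $C_s$ consist of $s$ and all vertices whose only neighbor in $S$ is $s$. Let $B$ be the set of vertices in no $C_s$. As $S$ is maximal, each vertex of $B$ has at least two neighbors in $S$.

\begin{claim}\label{cl:cliques}
The sets $C_s$ are cliques and are pairwise anti-complete.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:cliques}]
Note that $|S|\ge\ell+2$. If $a,a'\in C_s$ are distinct and non-adjacent, then the path $a,s,a'$ and $\ell$ vertices of $S\setminus\{s\}$ induce $P_3+\ell P_1$. If $a\in C_s$ is adjacent to $a'\in C_{s'}$ with $s\ne s'$, then $a,a'\notin S$, and the path $s,a,a'$ and $\ell$ vertices of $S\setminus\{s,s'\}$ induce $P_3+\ell P_1$.
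\end{proof}

\begin{claim}\label{cl:few}
Every $b\in B$ has non-neighbors in at most $\ell-1$ of the cliques $C_s$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:few}]
The vertex $b$ and two of its neighbors in $S$ induce a $P_3$. So $b$ has at most $\ell-1$ non-neighbors in $S$, and therefore at least $\ell+2$ neighbors in $S$. Suppose $b$ has a non-neighbor in each of $\ell$ different cliques. Two neighbors of $b$ in $S$ lie outside these cliques. By Claim~\ref{cl:cliques}, they induce $P_3+\ell P_1$ together with $b$ and the $\ell$ non-neighbors.
\end{proof}

Let $C$ be a smallest one of the cliques $C_s$, and take a $k$-coloring of $G-C$. By Claim~\ref{cl:few}, each color used on $B$ occurs in at most $\ell-1$ of the cliques. There are at least $(\ell-1)k+1$ cliques other than $C$, so one of them, say $C'$, has no color in common with $B$. Since $|C|\le|C'|$ and all neighbors of $C$ outside $C$ lie in $B$, we can extend the coloring to $C$ with the colors of $C'$. The converse is trivial.
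\end{proof}

\begin{theorem}\label{thm:kernel}
Given a $(P_3+\ell P_1)$-free graph $G$ and an integer $k$, we can find in polynomial time an induced subgraph with at most $k(M(k)-1)+1$ vertices that is $k$-colorable if and only if $G$ is. Moreover, for $k\ge2$, every $k$-vertex-critical $(P_3+\ell P_1)$-free graph $G$ satisfies
\[\alpha(G)\le\max\{2\ell,\ (\ell-1)(k-1)+1\}\qquad\text{and}\qquad |V(G)|\le k\,\alpha(G).\]
\end{theorem}
\begin{proof}
A maximum stable set can be found in polynomial time. Indeed, we can try all stable sets of order at most $\ell$, and the vertices anti-complete to a stable set of order $\ell$ induce a disjoint union of cliques.

Apply Lemma~\ref{lem:reduce} as long as the current graph has a stable set of order $M(k)$. If the resulting graph has at most $k(M(k)-1)$ vertices, output it. Otherwise any $k(M(k)-1)+1$ of its vertices induce a graph that is not $k$-colorable, and we output such a subgraph.

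If $G$ is $k$-vertex-critical, then Lemma~\ref{lem:reduce} with $k-1$ colors gives $\alpha(G)<M(k-1)$. The bound on the order follows from $\chi(G)=k$.
\end{proof}

For $\ell=1$ this recovers the known bound $\alpha(G)\le2$ of~\cite{CHS}. For $\ell\ge2$ it gives order $O(k^2)$, which is best possible.

\begin{lemma}\label{lem:quadratic}
For every $k\ge4$ there is a $k$-vertex-critical $(P_2+2P_1)$-free graph with at least $k^2/4$ vertices.
\end{lemma}
\begin{proof}
Put $t=\lceil k/2\rceil$ and $r=\lfloor k/2\rfloor$. Take a clique $K=\{u_1,\dots,u_t\}$, a vertex $b$ anti-complete to $K$, and stable sets $S_i=\{s_{i,1},\dots,s_{i,t}\}$ for $1\le i\le r$. Make $S_1,\dots,S_r,\{b\}$ pairwise complete, and join $u_j$ to $s_{i,j'}$ whenever $j\ne j'$. This graph $G$ has $t(r+1)+1\ge k^2/4$ vertices. Its maximal stable sets are the sets $S_i$, $\{u_j,s_{i,j}\}$ and $\{u_j,b\}$.

An induced $P_2+2P_1$ is the union of two stable triples sharing two vertices. Every stable triple of $G$ lies in one $S_i$, so the union of two such triples is stable. Hence $G$ is $(P_2+2P_1)$-free.

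Suppose $G$ has a $(t+r-1)$-coloring. Each of the $r-1$ colors absent from $K$ occurs in at most one of the $r+1$ sets $S_1,\dots,S_r,\{b\}$. So two of these sets, with at least $t+1$ vertices in total, use only colors of $K$. But each of the $t$ colors of $K$ occurs at most once outside $K$, a contradiction.

It remains to color each vertex-deleted subgraph with $t+r-1$ colors. In $G-u_j$, let $b$ share a color with a remaining vertex of $K$, and use one color for each $S_i$. In $G-b$, give $s_{1,j}$ the color of $u_j$ for every $j$. In $G-s_{i,j}$, give $b$ the color of $u_j$, and give $s_{i,j'}$ the color of $u_{j'}$ for $j'\ne j$. In the last two cases $r-1$ of the sets $S_i$ remain, and each gets one new color. Thus $G$ is $(t+r)$-vertex-critical.
\end{proof}

\section{Co-gem-free graphs}\label{sec:cogem}
We first encode a restricted hitting set problem as a coloring problem on co-gem-free graphs. We then show that this hitting set problem can select one of many instances of \textsc{Vertex Cover}.

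Let $U$ be a linearly ordered finite set. A family of non-empty subsets of $U$ is \emph{tree-like} if the intersection of any two members is a (possibly empty) initial segment of each of them. A \emph{transversal} of a family is a set meeting all its members. For a weight function $w$ on $U$ we write $w(X)=\sum_{u\in X}w(u)$.

\begin{lemma}\label{lem:encode}
Let $\F_1,\dots,\F_r$ be tree-like families on $U$ whose members have at most $L$ elements, where $L\ge2$, and let $\F=\F_1\cup\dots\cup\F_r$. Let $w$ assign positive integer weights to $U$, let $b\ge0$ be an integer, and put
\[k=r(b+1)(L-1)+b.\]
In time polynomial in $w(U)$, $|\F|$, $r$, $L$ and $b$, we can construct a co-gem-free graph $G$ and pairwise disjoint sets $V_u\subseteq V(G)$, for $u\in U$, such that:
\begin{enumerate}
\item[(1)] $G$ is $k$-colorable if and only if $\F$ has a transversal of weight at most $b$;
\item[(2)] if $w(X)\le b$ and $X\cup\{u\}$ is a transversal of $\F$, then $G-V_u$ is $k$-colorable.
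\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$. Enlarge each member of $\F_i$ to exactly $L$ elements by adding new elements used nowhere else. Also add one extra member, consisting of $L-1$ new elements. Place all new elements after $U$ in the order. The resulting family $\F_i^+$ is tree-like. Let $T_i$ be the graph on the elements occurring in $\F_i^+$, in which two elements are adjacent when some member contains both.

\begin{claim}\label{cl:tree}
$T_i$ is $P_4$-free, and each of its cliques is contained in a member of $\F_i^+$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:tree}]
Let $u<v$ be adjacent, say $u,v\in F$. If $F'$ is any member containing $v$, then $F\cap F'$ is an initial segment of $F$ containing $v$, so $u\in F'$. Consequently $N[v]\subseteq N[u]$, and $uv$ is not the middle edge of an induced $P_4$. It also follows that a clique lies in every member containing its last element.
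\end{proof}

In $T_i$, replace each vertex $u\in U$ by a stable set with vertices labeled $(u,1),\dots,(u,w(u))$. The other vertices are unlabeled. Take $b+1$ disjoint copies of the resulting $P_4$-free graph. Doing this for every $i$ gives $R=r(b+1)$ graphs, which we call \emph{parts}. A \emph{column} is the set of all vertices with a given label $(u,a)$; it has at most one vertex in each part. Let $V_u$ be the union of the $w(u)$ columns belonging to $u$.

The graph $G$ is obtained from the union of the parts by joining any two vertices in different parts, unless they lie in the same column.

\begin{claim}\label{cl:cogem}
$G$ is co-gem-free, and every stable set of $G$ lies in a part or in a column.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:cogem}]
Let $v$ be a vertex of a part $Q$. Its non-neighbors outside $Q$ are the other vertices of its column, if it has one. They form a stable set that is complete to $Q-v$. So the non-neighbors of $v$ induce the join of two $P_4$-free graphs, and this join is $P_4$-free. Hence $v$ is not the isolated vertex of an induced co-gem.

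Suppose a stable set contains vertices $x,y$ from different parts. They lie in one column. Any further vertex of the set is in a different part from at least one of $x,y$, so it lies in that column too.
\end{proof}

For a set $\mathcal Y$ of columns, let $X(\mathcal Y)$ be the set of those $u\in U$ all of whose columns are in $\mathcal Y$. Let $Q-\mathcal Y$ denote the part $Q$ with the vertices of these columns deleted. If $Q$ was built from $\F_i$, then Claim~\ref{cl:tree} and the extra member of $\F_i^+$ give
\begin{equation}\label{eq:omega}
\chi(Q-\mathcal Y)=\omega(Q-\mathcal Y)=
\begin{cases}L-1&\text{if $X(\mathcal Y)$ is a transversal of $\F_i$,}\\ L&\text{otherwise.}\end{cases}
\end{equation}

Let $X$ be a transversal of $\F$ with $w(X)\le b$. Use one color for each column belonging to an element of $X$. By~\eqref{eq:omega}, $L-1$ further colors suffice for the rest of each part. This uses at most $b+R(L-1)=k$ colors. The same coloring proves (2), since the columns of $u$ have been deleted and need no colors.

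Conversely, take a $k$-coloring of $G$. By Claim~\ref{cl:cogem}, every color class that meets two parts lies in a column. Let $\mathcal Y$ be the set of columns containing such a class. There are at least $|\mathcal Y|$ such classes, and every vertex outside these columns has a color that is confined to its own part. Therefore
\[R(L-1)+b=k\ \ge\ |\mathcal Y|+\sum_Q\chi(Q-\mathcal Y).\]
If $X(\mathcal Y)$ missed a member of some $\F_i$, then by~\eqref{eq:omega} the $b+1$ parts built from $\F_i$ would make the sum at least $R(L-1)+b+1$. So $X(\mathcal Y)$ is a transversal of $\F$, and $w(X(\mathcal Y))\le|\mathcal Y|\le b$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $h,d\ge1$, $n\ge2$ and $p\ge0$ be integers. For each binary string $\sigma$ of length $hd$, let $J_\sigma$ be a graph on $\{1,\dots,n\}$. We can construct a co-gem-free graph $G$ and an integer
\begin{equation}\label{eq:k}
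k<(hd+n^2)(hd+2^h)(h+1)^d(p+1),
\end{equation}
in time polynomial in $2^{hd}$, $n$ and $p$, such that:
\begin{enumerate}
\item[(1)] $G$ is $k$-colorable if and only if some $J_\sigma$ has a vertex cover of order at most $p$;
\item[(2)] if $p=0$ and every $J_\sigma$ has $\{1,2\}$ as its only edge, then every induced subgraph of $G$ that is not $k$-colorable has at least $2^{hd}$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $U$ has an element $x_\tau$ for each binary string $\tau$ with $1\le|\tau|\le hd$. It also has an element $y_{\sigma,v}$ for each string $\sigma$ of length $hd$ and each $v\in\{1,\dots,n\}$. Order the elements $x_\tau$ by the length of $\tau$, breaking ties arbitrarily, and put the elements $y_{\sigma,v}$ last. For $0\le q\le d$, let
\[c_q=(h+1)^{d-q}(p+1),\]
so that $c_q=(h+1)c_{q+1}$ for $q<d$. Give $x_\tau$ weight $c_{q+1}$ when $qh<|\tau|\le(q+1)h$, and give every $y_{\sigma,v}$ weight 1. Set $b=c_0-1$.

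For a string $\sigma$, let $P(\sigma)=\{x_\tau:\tau\text{ is a non-empty prefix of }\sigma\}$. We define two kinds of families.

\begin{itemize}
\item For $1\le i\le hd$, let $q$ satisfy $qh<i\le(q+1)h$. The family $\mathcal A_i$ contains, for each string $\sigma$ of length $qh$, the set
\[P(\sigma)\cup\{x_\tau:\ |\tau|=i\text{ and $\sigma$ is a prefix of $\tau$}\}.\]
\item For each pair $e=\{u,v\}\subseteq\{1,\dots,n\}$, the family $\mathcal B_e$ contains the set
\[P(\sigma)\cup\{y_{\sigma,u},y_{\sigma,v}\}\]
for each $\sigma$ such that $e$ is an edge of $J_\sigma$.
\end{itemize}

Two distinct members of one family intersect in $P(\rho)$, where $\rho$ is the longest common prefix of the two strings that define them. This is an initial segment of both, so each family is tree-like. There are $r=hd+\binom n2$ families, and every member has at most $L=hd+2^h$ elements. Let $\F$ be the union of these families, and let $G$ and $k$ be given by Lemma~\ref{lem:encode}. Since $k<r(b+1)L$, inequality~\eqref{eq:k} holds. The running time is as stated because $(h+1)^d\le2^{hd}$.

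For a string $\sigma^*$ of length $hd$, let $X(\sigma^*)$ consist of the $hd$ elements $x_\tau$ for which $\tau$ arises from a non-empty prefix of $\sigma^*$ by changing its last bit.

\begin{claim}\label{cl:yes}
$X(\sigma^*)$ has weight $b-p$. It meets every member of $\F$, except for the members of the families $\mathcal B_e$ that are defined by $\sigma^*$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:yes}]
The weight is
\[\sum_{q=1}^d hc_q=\sum_{q=1}^d(c_{q-1}-c_q)=c_0-(p+1)=b-p.\]
If $\sigma$ is not a prefix of $\sigma^*$, then $X(\sigma^*)$ meets $P(\sigma)$ at the first position where the two strings differ. If $\sigma$ is a prefix of $\sigma^*$ of length $qh<i$, then the element $x_\tau\in X(\sigma^*)$ with $|\tau|=i$ has $\sigma$ as a prefix of $\tau$. So it lies in the member of $\mathcal A_i$ defined by $\sigma$.
\end{proof}

\begin{claim}\label{cl:no}
If no $J_\sigma$ has a vertex cover of order at most $p$, then every transversal $X$ of $\F$ has weight at least $c_0$.
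\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:no}]
Call a string $\sigma$ \emph{open} if $X\cap P(\sigma)=\emptyset$. Let $X_\sigma$ consist of the elements $x_\tau\in X$ for which $\sigma$ is a proper prefix of $\tau$, and the elements $y_{\tau,v}\in X$ for which $\sigma$ is a prefix of $\tau$. We prove by downward induction on $q$ that
\[w(X_\sigma)\ge c_q\quad\text{for every open string $\sigma$ of length $qh$.}\]
The empty string is open, so the case $q=0$ gives the claim.

Let $q=d$. Since $X$ meets the members of the families $\mathcal B_e$, the set $\{v:y_{\sigma,v}\in X\}$ is a vertex cover of $J_\sigma$. Hence $w(X_\sigma)\ge p+1=c_d$.

Now let $q<d$. For each of the $h$ values of $i$ with $qh<i\le(q+1)h$, the family $\mathcal A_i$ forces $X_\sigma$ to contain an element $x_\tau$ with $|\tau|=i$. Each such element has weight $c_{q+1}$. If $X_\sigma$ contains at least $h+1$ of them in total, then $w(X_\sigma)\ge(h+1)c_{q+1}=c_q$.

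Otherwise it contains exactly one for each $i$. We can then extend $\sigma$ one bit at a time, always avoiding that element, until we reach an open string $\sigma'$ of length $(q+1)h$. The set $X_{\sigma'}$ is contained in $X_\sigma$ and contains none of the $h$ elements already counted. By induction,
\[w(X_\sigma)\ge hc_{q+1}+w(X_{\sigma'})\ge(h+1)c_{q+1}=c_q.\qedhere\]
\end{proof}

We return to the proof of the lemma. If $W$ is a vertex cover of $J_{\sigma^*}$ with $|W|\le p$, then by Claim~\ref{cl:yes} the set $X(\sigma^*)\cup\{y_{\sigma^*,v}:v\in W\}$ is a transversal of weight at most $b$. If there is no such cover for any $\sigma^*$, then by Claim~\ref{cl:no} there is no such transversal. So (1) follows from Lemma~\ref{lem:encode}(1).

In the situation of (2), for every $\sigma$ of length $hd$ the set $X(\sigma)$ has weight $b$, and $X(\sigma)\cup\{y_{\sigma,1}\}$ is a transversal. By Lemma~\ref{lem:encode}(2), an induced subgraph that is not $k$-colorable must meet each of the $2^{hd}$ disjoint sets $V_{y_{\sigma,1}}$.
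\end{proof}

\begin{theorem}\label{thm:nokernel}
Unless $\collapse$, \Col{} on co-gem-free graphs has no polynomial compression.
\end{theorem}
\begin{proof}
Suppose there is a compression of size $O(k^a)$, where $a$ is a positive integer. Put $d=5a$. For $s\ge2$, put $h=\lceil\log s\rceil$ and $t(s)=2^{hd}$, so that $s^d\le t(s)\le(2s)^d$.

Consider $t(s)$ instances of \textsc{Vertex Cover}, each of length at most $s$. Replace malformed strings by a fixed no-instance. We may assume that each graph has at most $s$ vertices and each budget is at most $s$. Adding a disjoint edge while raising the budget by one preserves the answer, and so does adding an isolated vertex. We may therefore make every budget equal to $p=s$ and every order equal to $n=3s$.

Lemma~\ref{lem:select} produces, in time polynomial in $s$, a co-gem-free graph that is $k$-colorable if and only if at least one input is a yes-instance. As $d$ is constant, \eqref{eq:k} gives
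\[k=O\bigl(s^2\cdot s\cdot(\log s)^d\cdot s\bigr)=O(s^5).\]
The compression turns this instance into a string of length $O(s^{5a})=O(t(s))$. Lemma~\ref{lem:dvm} now gives $\collapse$.
\end{proof}

\begin{theorem}\label{thm:large}
For all sufficiently large $k$, there is a $k$-vertex-critical co-gem-free graph with at least $k^{\log k/(10\log\log k)}$ vertices.
\end{theorem}
\begin{proof}
Put $h=\lfloor\frac13\log k\rfloor$ and $d=\lfloor h/\log(h+1)\rfloor$, so that $(h+1)^d\le2^h$. Apply Lemma~\ref{lem:select} with $n=2$, $p=0$, and every $J_\sigma$ a single edge. We obtain a co-gem-free graph $G$ that is not $k'$-colorable, where for large $k$
\[k'<(h^2+4)(h^2+2^h)2^h\le2^{3h}\le k.\]
A minimal induced subgraph of $G$ that is not $k'$-colorable is $(k'+1)$-vertex-critical. By Lemma~\ref{lem:select}(2), its order is at least
\[2^{hd}=k^{(1/9-o(1))\log k/\log\log k}.\]
Join this subgraph to a clique of order $k-k'-1$. The result is $k$-vertex-critical. It is still co-gem-free, because no vertex of the co-gem is adjacent to all the others.
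\end{proof}

\section{$H$-free graphs}\label{sec:all}
One more lower bound is needed. Theorem~\ref{thm:fpt} already excludes kernels on $2P_2$-free graphs if $\mathrm{FPT}\ne\mathrm{W[1]}$. The following short reduction lets us use a single assumption throughout.

\begin{lemma}\label{lem:2p2}
Unless $\collapse$, \Col{} on $2P_2$-free graphs has no polynomial compression.
\end{lemma}
\begin{proof}
Take a CNF formula with variables $z_1,\dots,z_n$, and discard every clause that contains two complementary literals. Form a graph $G$ from a clique $K$ whose vertices are the $2n$ literals, a clique $X=\{x_1,\dots,x_n\}$, and a stable set of clause vertices. Join $x_i$ to every clause vertex and to every literal other than $z_i$ and $\overline{z_i}$. Join each clause vertex to the literals that do not occur in it.

In a $2n$-coloring, the colors are named by the vertices of $K$, and $x_i$ receives color $z_i$ or $\overline{z_i}$. Regard the literal used on $x_i$ as false. A clause vertex can be colored exactly when its clause contains a true literal. So $G$ is $2n$-colorable if and only if the formula is satisfiable.

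The graph $G-X$ is the union of a clique and a stable set, so it is $2P_2$-free. An induced $2P_2$ in $G$ must therefore contain some $x_i$. The edge not containing $x_i$ then has to be $z_i\overline{z_i}$. But $x_i$ is the only vertex anti-complete to this edge, a contradiction. Hence $G$ is $2P_2$-free, and the result follows from Lemma~\ref{lem:sat}.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph with at least three vertices. If $H$ is an induced subgraph of $P_4$ or of $P_3+\ell P_1$ for some $\ell$, then \Col{} on $H$-free graphs has a kernel with $O(k^2)$ vertices. Otherwise it has no polynomial compression, unless $\collapse$.
\end{theorem}
\begin{proof}
If $H$ is an induced subgraph of $P_4$, we solve the instance in polynomial time and output $(K_1,1)$ or $(K_2,1)$. If $H$ is an induced subgraph of $P_3+\ell P_1$, we use Theorem~\ref{thm:kernel}.

Suppose $H$ is neither. If $H$ contains a cycle or an induced claw, then 3-colorability of $H$-free graphs is NP-complete~\cite{EHK,Holyer}. A compression would map these instances to finitely many strings, which gives $\mathrm P=\mathrm{NP}$. So we may assume that $H$ is a disjoint union of paths. If $H$ contains an induced $2P_2$, we apply Lemma~\ref{lem:2p2}. Otherwise $H=P_j+\ell P_1$ with $j\le4$, and our assumption forces $j=4$ and $\ell\ge1$. Every co-gem-free graph is then $H$-free, and Theorem~\ref{thm:nokernel} applies.
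\end{proof}

\begin{theorem}\label{thm:trichotomy}
Let $H$ be a graph with at least three vertices.
\begin{enumerate}
\item[(1)] If $H$ is edgeless, or is an induced subgraph of $P_4$ or $P_3+P_1$, then $f_H(k)=\Theta(k)$.
\item[(2)] If $H$ contains an induced $P_2+2P_1$ and is an induced subgraph of some $P_3+\ell P_1$, then $f_H(k)=\Theta(k^2)$.
\item[(3)] In all other cases, $f_H(k)\ge k^{\log k/(10\log\log k)}$ for all sufficiently large $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), the graph $K_k$ is $H$-free, so $f_H(k)\ge k$. The $k$-vertex-critical $H$-free graphs have stability number bounded independently of $k$. This is immediate if $H$ is edgeless, follows from $\chi=\omega$ for $P_4$-free graphs, and follows from Theorem~\ref{thm:kernel} for $(P_3+P_1)$-free graphs. Hence their order is $O(k)$.

Case (2) follows from Theorem~\ref{thm:kernel} and Lemma~\ref{lem:quadratic}.

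Cases (1) and (2) cover $P_4$ and all induced subgraphs of the graphs $P_3+\ell P_1$ with at least three vertices. So in case (3), either $H=P_4+\ell P_1$ with $\ell\ge1$, or $H$ is not an induced subgraph of any $P_4+\ell P_1$. The first possibility is handled by Theorem~\ref{thm:large}. In the second, $f_H(k)=\infty$ for $k\ge5$ by Theorem~\ref{thm:finite}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have classified the graphs $H$ for which coloring $H$-free graphs has a polynomial kernel in the number of colors. Unless $\collapse$, such a kernel exists precisely when the $k$-vertex-critical $H$-free graphs have order polynomial in $k$, and in that case quadratically many vertices suffice for both. The graphs $P_4+\ell P_1$ with $\ell\ge1$ are exactly those for which Theorem~\ref{thm:fpt} gives fixed-parameter tractability but no polynomial kernel exists.

For the co-gem, our lower bound is quasi-polynomial, while the upper bound from~\cite{Rz} is $2^{O(k^2)}$. We have not been able to close this gap.

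\begin{problem}
Does every $k$-vertex-critical co-gem-free graph have at most $k^{(\log k)^{O(1)}}$ vertices? Does \Col{} on co-gem-free graphs have a kernel of that size?
\end{problem}

\noindent A first step would be to answer the corresponding questions for the hitting set problem in Lemma~\ref{lem:encode}.

\end{document}
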